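# Clustering Gaussian mixtures in polynomial time at the low-degree threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carpentier and Verzelen identified the low-degree threshold $\Delta_{\rm comp}$ for clustering a mixture of $K=d^{p/2}$ Gaussians with Gaussian centers in $\mathbb R^d$. Their upper bound takes quasi-polynomial time, loses a factor $e^{O(\sqrt{\log K})}$, and excludes integer $p$. We remove all three restrictions. For every real $p>2$ and every $\varepsilon>0$, given $n\ge K^2$ observations, we cluster in polynomial time once $\Delta^2\ge\max\{\varepsilon\Delta_{\rm comp}^2,(2+\varepsilon)\log K\}$. We also prove their conjecture that $K^3d$ observations suffice at subpolynomial separation for arbitrary centers.

## 1. Introduction

We observe $Y_i=\theta_{k^*(i)}+\epsilon_i\in\mathbb R^d$ for $i\in[n]$, with independent $\epsilon_i\sim\mathcal N(0,I_d)$. In the *Gaussian-center model*, the labels $k^*(i)$ are i.i.d. uniform on $[K]$, and $\theta_k=\Delta u_k$, where $u_k=X_k/\sqrt d$ and the $X_k$ are i.i.d. $\mathcal N(0,I_d)$. Write $K=d^{p/2}$, $x=\mathbf 1\{k^*(1)=k^*(2)\}$ and
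$$\Delta_{\rm comp}^2=\sqrt d\,\min\{1,(K^2/n)^{1/\lceil p\rceil}\}.$$
For $n\le K^2$, distance-based clustering attains this separation up to a logarithmic factor, so the regime of interest is $n\ge K^2$. Our algorithms are randomized, know the parameters, and use real arithmetic and singular value decompositions.

### Previous results

The best known bounds for this model are those of Carpentier and Verzelen [CV].

* **Lower bound** [CV, Corollary 2.2]. Fix $p\ge2$. If $\Delta^2\le(C\log K)^{-400}\Delta_{\rm comp}^2$ and $K$ is large, every polynomial $P$ of degree at most $C\log K$ has $\mathbb E(P-x)^2\ge(1-17/K)/K$.
* **Upper bound** [CV, Corollary 2.4]. For non-integer $p>2$, a polynomial of degree $O(\log K)$ decides $x$ when $\Delta^2\ge e^{C\sqrt{\log K}}\max\{\Delta_{\rm comp}^2,1\}$. It is evaluated in quasi-polynomial time. Templates of constant size in [CV, Theorem 2.3] give polynomial time, but lose a power of $K$.

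Three problems are left open in [CV, §§3.2, 3.3, 3.5]:

1. At integer $p$, the two bounds differ by a polynomial factor.
2. No polynomial-time algorithm is known at $\Delta_{\rm comp}$.
3. It is conjectured that $n\ge K^3d$ suffices at subpolynomial separation for every configuration of centers.

For general centers, Liu and Li [LL] cluster in polynomial time at polylogarithmic separation, with a sample size that is a large unspecified polynomial; see also [DK]. For the related problem of decomposing a random tensor of order $q$, [MSS] reaches rank $d^{3/2}/\operatorname{polylog}d$ in polynomial time when $q=3$. The recent work [TD] reaches rank $\ll d^{q/2}\ell^{q/2-1}$ in time $d^{\tilde O(\ell)}$.

### New results

For an integer $q\ge3$ and a real $A\ge1$, consider the condition
$$d^{(q-1)/2}\le K\le A\,d^{q/2},\qquad n\ge\frac{K^2}{A}\max\Big\{1,\frac{\sqrt d}{\Delta^2}\Big\}^q.\tag{$\star$}$$
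Increasing $A$ weakens both requirements. The first three statements concern the Gaussian-center model.

**Theorem 1.** For every $q\ge3$ there are $c,C>0$ such that the following holds. Assume $(\star)$, $A\le d^c$ and $\Delta\ge1$. An algorithm running in time $n^{CA^{2/(q-2)}}$ outputs, with probability $1-O(1/d)$, unit vectors $\hat u_1,\dots,\hat u_K$ with $\max_k\|\hat u_k-u_k\|\le d^{-1/6}$ after relabeling.

**Corollary 2.** Fix $\varepsilon>0$ and any real $p>2$, integer or not. Let $n\ge K^2$ and $\Delta^2\ge\varepsilon\Delta_{\rm comp}^2$. With probability tending to one, a polynomial-time algorithm

* misclassifies $o(n)$ observations if $\Delta^2\ge(2+\varepsilon)\log K$;
* recovers the partition exactly if $\Delta^2\ge(4+\varepsilon)\log(nK)$.

The constant $2$ cannot be lowered, even if the centers are known.

The next result settles integer $p\ge3$ in the metric of the lower bound itself: the threshold is the smaller of the two candidate values in [CV].

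**Theorem 3.** Fix $q\ge3$, $A\ge1$ and $\varepsilon>0$. If $(\star)$ holds and $d^\varepsilon\le\Delta^2\le\sqrt d$, then some polynomial $P$ of degree $O(\log K)$ satisfies $\mathbb E(P-x)^2=o(1/K)$.

**Theorem 4 (arbitrary centers).** There is an absolute constant $C$ such that the following holds for all $K\ge2$ and $\Gamma\ge2$. Fix any labels forming at most $K$ groups, each of size at least $n/(2K)$. Fix any centers at pairwise distance at least $C\Gamma\log^5n$. If
$$n\ge\max\{Kd,\ \Gamma^{-2}K^{3+C/\log\Gamma}d\},$$
then a polynomial-time algorithm recovers the partition with probability $1-O(1/n)$.

With $\Gamma=e^{\sqrt{C\log K}}$, the condition $n\ge K^3d$ suffices, which proves the conjecture. With $\Gamma=\log K$, $K^{3+o(1)}d$ observations suffice at polylogarithmic separation. By [CV, §3.5], low-degree polynomials need $K^{3-o(1)}d$ observations for some configurations.

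We do not improve the lower bound of [CV], so its polylogarithmic slack remains. We also do not determine the threshold at $p=2$.

### Ideas and credit

The statistic of [CV], like that of Wein [W], uses a single expander. We average over rings of small independent expanders, each with $w$ vertices. Averaging gains a factor $w^{q/2-1}$ per vertex in the variance, and the ring shape allows evaluation by color coding [AYZ, HS]. Z. Li [Li] used such a scheme for tensor PCA. With $K$ random components, every small cut of the graph contributes to the variance, so we need a different construction and analysis.

The statistic estimates a moment tensor of large constant order. We decompose this tensor by the random contractions and spectral truncation of [MSS, SS].

Theorem 4 uses the iterated projections and the difference test of [LL]. We learn the projections for the $K$ centers rather than for their $K^2$ differences, inside a recursion that halves the localization radius. Splitting an observation into independent views is a known device, used for mixtures in [DD].

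## 2. Tools

We use four published facts.

**(F1)** [B80, B88] For $q\ge3$ there is $c_0\in(0,1]$ with the following property. For every $g$ and all large even $w$, with probability at least $p_0(q,g)>0$, the $q$-regular configuration model on $[w]$ has girth at least $g$, and at least $c_0|S|$ edges leave each set $S$ with $|S|\le w/2$.

**(F2)** [J, Chapter 5] If $Q_a$ lies in the $a$-th Gaussian chaos and $r\ge2$, then $\|\sum_aQ_a\|_{L^r}^2\le\sum_a(r-1)^a\|Q_a\|_{L^2}^2$.

**(F3)** [T] For $D\times D$ matrices $M_i$ and independent standard Gaussians $g_i$,
$$\Pr\big[\|\textstyle\sum g_iM_i\|\ge y\big]\le2De^{-y^2/(2v)},\qquad v=\max\{\|\sum M_iM_i^\top\|,\|\sum M_i^\top M_i\|\}.$$

**(F4)** [CGT, Theorem A.1, after symmetrization and dilation] For independent centered $D\times D$ matrices $S_j$ and $r\ge\max\{2,2\log(2D)\}$,
$$\big(\mathbb E\|\textstyle\sum S_j\|^r\big)^{1/r}\le C\sqrt{rv}+Cr\big(\sum\mathbb E\|S_j\|^r\big)^{1/r},$$
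where $v=\max\{\|\sum\mathbb ES_jS_j^\top\|,\|\sum\mathbb ES_j^\top S_j\|\}$.

In Sections 3–5, $d$ is large and $c\le1/20$. By Bernstein's inequality, with probability $1-d^{-\omega(1)}$,
$$|\langle u_k,u_l\rangle-\mathbf 1\{k=l\}|\le\mu:=d^{-1/2}\log d\qquad\text{for all }k,l.\tag{1}$$
Since $K\mu^{q+1}=o(1)$, (1) implies that for every fixed $s\ge q+1$,
$$\max_k\sum_l\big|\langle u_k^{\otimes s},u_l^{\otimes s}\rangle-\mathbf 1\{k=l\}\big|=o(1).\tag{2}$$

## 3. Estimating a tensor of high order

Fix $q\ge3$ and $t\ge10$, and put $m=(q-2)t+2$, so that $m\ge3(q+1)$. Constants in this section depend only on $q$ and $t$. Let $T=\sum_kX_k^{\otimes m}$.

**Proposition 5.** There is $c>0$ such that the following hold under $(\star)$, if $A\le d^c$ and $\Delta^2\le\sqrt d$.

(a) For each $j\in[d]^m$ with distinct entries, there is a polynomial $F(j)$ in the data, of degree $O(A^{2/(q-2)}\log d)$, with
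$$\mathbb E[F(j)T_j]=K,\qquad \mathbb EF(j)^2\le(1+d^{-1/3})K.$$

(b) In time $n^{O(A^{2/(q-2)})}$ one can compute $\hat T$ with $\mathbb E\|\hat T-T\|_F^2\le Kd^{m-1/4}$.

### 3.1 Random templates

Put $M=m+1$ and fix an integer $g>2M/c_0$. Let $w$ be a large even integer, chosen below. Draw a graph uniformly among the $q$-regular graphs on $[w]$ that have the two properties in (F1).

In the configuration model, $f$ given vertex pairs are all edges with probability at most
$$\frac{q^{2f}}{(qw-1)(qw-3)\cdots(qw-2f+1)}\le(2eq/w)^f.$$
Indeed, the geometric mean of the factors in the denominator is at least $((qw/2)!)^{2/(qw)}\ge qw/(2e)$. Conditioning on the event in (F1) shows that our random graph satisfies
$$\Pr[f\text{ given pairs are all edges}]\le(C_1/w)^f,\qquad C_1=2eq/p_0.\tag{3}$$
We take $w\ge C_1$.

By a fixed rule, choose $M$ edges at pairwise distance at least $g$, and a path on $t$ vertices avoiding their endpoints. This is possible for large $w$. Delete the $M$ edges, and call the two endpoints of the $a$-th one *input $a$* and *output $a$*. The resulting graph is a *brick*, and these $2M$ vertices are its *terminals*. Within a brick, any two terminals are at distance at least $g-1$.

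Take $L=\lceil m\log_2d\rceil$ independent bricks, indexed by $\mathbb Z_L$. Join output $a$ of each brick to input $a$ of the next. This gives a $q$-regular graph $G_0$ on $\mathbb Z_L\times[w]$. Its girth is at least $g$, because a cycle that is not inside one brick crosses some brick between two terminals.

Finally, remove the chosen path from brick $0$. The $m$ edges that joined it to the rest become dangling *legs*, numbered by a fixed rule. By the girth bound, they sit at distinct vertices $o_1,\dots,o_m$. This is the *template* $G=(V,E)$. It has $N=Lw-t$ vertices and $|E|=(qN-m)/2$ edges.

Let $\partial S$ be the number of edges of $G_0$ leaving $S$. For $S\subseteq V$, this counts the legs at $S$ and the edges of $G$ leaving $S$.

**Lemma 6.** Every brick and every template is connected. For $S\subseteq V$:

(i) if $|S|\ge2$, then $\partial S\ge q+1$;

(ii) if $S\ne V$ and $\partial S\le m$, then $|S|\le t$.

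*Proof.* Let $Q$ be a subset of a brick with $|Q|\le w/2$, and suppose that fewer than $M$ edges of the brick leave $Q$. Then $c_0|Q|<2M$, so $|Q|<g$. Each component of $Q$ is therefore a tree with at most one terminal. If it has $a$ vertices, at least $(q-2)a+1\ge a$ edges of the brick leave it. Hence at least $|Q|$ edges of the brick leave $Q$. In particular, bricks are connected.

Now let $S$ be a nonempty proper vertex set of $G_0$ with $\partial S<M$. Let $Q_i$ be the smaller of the two sides of the cut in brick $i$. By the previous paragraph, at least $\sum_i|Q_i|$ edges inside bricks cross the cut.

Suppose that the larger parts of two consecutive bricks lie on opposite sides. Each of the $M$ disjoint edges joining these bricks then crosses the cut or meets some $Q_i$. This gives $\partial S\ge M$, a contradiction.

So one side of the cut equals $\bigcup_iQ_i$. It has fewer than $M<g$ vertices, and thus induces a forest. Consequently
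$$\partial S\ge(q-2)\min\{|S|,Lw-|S|\}+2\qquad\text{whenever }\partial S\le m.$$
This gives (i), as $2q-2\ge q+1$. It also gives (ii), as $Lw-|S|>t$ when $S\subsetneq V$.

If $G$ were disconnected, each component would have at most $t$ vertices by (ii), and would carry a leg since $\partial S>0$. Then $N\le mt$, which is false. ∎

### 3.2 The statistic and its second moment

Put $\rho=\Delta^2/d$ and $\lambda=\sqrt d$. Fix $j=(j_1,\dots,j_m)$ with distinct entries. A *labeling* of $G$ is a pair of injections $\iota:V\to[n]$ and $\kappa:E\to[d]\setminus\{j_1,\dots,j_m\}$. Define
$$F_G=\frac1Z\sum_{\iota,\kappa}\ \prod_{a=1}^mY_{\iota(o_a),j_a}\prod_{uv\in E}Y_{\iota(u),\kappa(uv)}Y_{\iota(v),\kappa(uv)},$$
where $Z$ is $\rho^{qN/2}K^{-N}$ times the number of labelings. Let $F(j)=\mathbb E_GF_G$ be the exact average over the random template. It has degree $qN$.

Given the labels, the columns of $Y$ are independent centered Gaussian vectors, with
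$$\mathbb E[Y_{ij}Y_{i'j}\mid k^*]=\rho\,\mathbf 1\{k^*(i)=k^*(i')\}\big(1+\rho^{-1}\mathbf 1\{i=i'\}\big).\tag{4}$$
Since $G$ is connected, the product over $E$ has conditional mean $\rho^{|E|}$ if all of $\iota(V)$ has one label, and $0$ otherwise. Each common label has probability $K^{-N}$. So the conditional mean of $F_G$, given the columns $j_1,\dots,j_m$ of $X$, is $T_j$. It follows that $\mathbb E[F(j)T_j]=\mathbb ET_j^2=K$.

**Diagrams.** Fix two templates $G,G'$. A *diagram* $\phi$ consists of:

* a set of *cut* edges in each template, and a bijection between the two sets;
* for each pair of corresponding cut edges, one of the two ways of matching their ends.

Each matched pair of ends is a *link* between a vertex of $G$ and a vertex of $G'$. For each $a$, leg $a$ of $G$ and leg $a$ of $G'$ also form a link. Let $\ell(\phi)$ be the number of links, and let $\nu(v,v')\le q$ be the number of links between $v$ and $v'$. The *components* of $\phi$ are those of the graph on $V\sqcup V'$ formed by the uncut edges and the links. Let $c(\phi)$ be their number.

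We claim that
$$\mathbb E[F_GF_{G'}]\le\big(1+O(N^2/d)\big)\sum_\phi K^{c(\phi)}\lambda^{m-\ell(\phi)}\prod_{(v,v')\in V\times V'}\Big(1+\frac Kn(1+\rho^{-1})^{\nu(v,v')}\Big).\tag{5}$$

To see this, fix two labelings and apply Isserlis's formula in each column. A column used by an edge of each template has three pairings. One pairs the two ends of each edge, and the other two cut both edges. So the terms are indexed by the diagrams whose corresponding cut edges receive equal coordinates. A given diagram allows at most $d^{2|E|}\lambda^{m-\ell(\phi)}$ pairs $(\kappa,\kappa')$.

Next let $\mathcal M=\{(v,v'):\iota(v)=\iota'(v')\}$. At most $n^{2N-|\mathcal M|}$ pairs $(\iota,\iota')$ give a set $\mathcal M$. By (4), the term equals
$$\rho^{qN}\prod_{(v,v')\in\mathcal M}(1+\rho^{-1})^{\nu(v,v')}$$
times the indicator that the labels are constant on each component. This event has probability at most $K^{c(\phi)-2N+|\mathcal M|}$, since identifying vertices can only merge components. As $n\ge d$,
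$$Z^2=(1-O(N^2/d))\,n^{2N}d^{2|E|}\rho^{qN}K^{-2N}.$$
Summing over all subsets $\mathcal M\subseteq V\times V'$ proves (5). The same expansion shows that the product of the monomials of any two labelings has nonnegative expectation.

**The weight of a diagram.** Put $\alpha=2^qA$ and $B=2\alpha$. Our assumptions say that $\rho\lambda\le1$ and $K^2/n\le A(\rho\lambda)^q$. Therefore
$$\frac Kn(1+\rho^{-1})^\nu\le\frac{\alpha\lambda^\nu}K\qquad(0\le\nu\le q).\tag{6}$$
Since $K\ge d$, the pairs with $\nu=0$ contribute a total factor $1+O(\alpha N^2/d)$ to (5). Let $W(\phi)$ be the summand of (5) without these pairs.

The unique diagram with no cut edge has one component, and its $m$ links join distinct pairs. Its weight is at most $K(1+\alpha\lambda/K)^m=K(1+O(\alpha/\lambda))$. We must show that the other diagrams are negligible on average.

Consider a component with vertex sets $S\subseteq V$ and $S'\subseteq V'$. It contains at least $\max\{\partial S,\partial S'\}$ links, and both sets are nonempty. Call it *trivial* if $|S|=|S'|=1$.

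* A trivial component has exactly $q$ links. It contributes to $W(\phi)/\lambda^m$ a factor at most $K\lambda^{-q}(1+\alpha\lambda^q/K)\le B$.
* A nontrivial component has $h'\ge q+1$ links, by Lemma 6(i). In it, every pair has $\nu\le q-1$, since $\nu=q$ would make the pair a trivial component. By (6) and $K\ge\lambda^{q-1}$, it contributes at most $K(B/\lambda)^{h'}$.

Suppose that $\phi$ has $\tau$ trivial components, and $b$ nontrivial ones containing $h$ links in total. Define its *excess* $y=h-qb$. Then $b\le y$ and $h\le(q+1)y$. Using $K\le B\lambda^q$ for all nontrivial components, or for all but one, gives
$$W(\phi)\le\lambda^{m-y}B^{\tau+2h},\qquad\text{and}\qquad W(\phi)\le K\lambda^{m-q-y}B^{\tau+2h}\ \text{ if }b\ge1.\tag{7}$$

The randomness of the template pays for the factor $B^\tau$.

**Lemma 7.** Fix $G'$. The expected number, over $G$, of diagrams with given $h$ and $\tau$ is at most $N^{C(h+1)}(Cw^{1-q/2})^\tau$, where $C$ does not depend on $w$.

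*Proof.* Let $U\subseteq V$ and $U'\subseteq V'$ be the vertices in trivial components, and let $\psi:U'\to U$ be the bijection that these components define. Every edge at a vertex of $U$ or $U'$ is cut. Hence $\psi$ maps edges of $G'[U']$ to edges of $G$.

At most $h$ edges of $G$ leave $U$, since the outer end of such an edge belongs to a link of a nontrivial component. The same holds for $U'$ in $G'$.

The templates are simple graphs. So the diagram is determined by $(U',\psi)$ and the $h$ links in nontrivial components. There are at most $(qN)^{2h}$ choices for these links.

Since $G'$ is connected, $U'$ is determined up to complement by the edges leaving it. This gives at most $2(qN)^h$ choices of $U'$. The graph $G'[U']$ has at most $h+1$ components, and $\psi$ sends adjacent vertices to equal or consecutive bricks. Following a spanning forest, there are at most $(2N)^{h+1}(3w)^\tau$ candidate injections $\psi:U'\to\mathbb Z_L\times[w]$.

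Fix a candidate $(U',\psi)$ that occurs for some $G$. The graph $G'[U']$ has at least $(q\tau-h-m)/2$ edges. Apart from brick $0$, the set $U$ contains at most $\tau/w$ whole bricks. It meets at most $h$ other bricks, because bricks are connected. Thus at most $M(\tau/w+h+1)$ edges of $G[U]$ join different bricks. So $\psi$ prescribes at least
$$f=q\tau/2-M\tau/w-C(h+1)$$
edges inside bricks. By (3), independence of the bricks, $w^{1/w}\le2$ and $w\le N$, all these edges are present with probability at most
$$(C_1/w)^f\le(C_1/w)^{q\tau/2}\,2^{M\tau}N^{C(h+1)}.$$
Multiplying by the number of choices proves the lemma. ∎

Now fix $w=O(A^{2/(q-2)})$ large enough that $Cw^{1-q/2}\le1/(2B)$. Then $BN\le d^{O(c)}\log d$. We sum (7) over the diagrams with at least one cut edge, and average over $G$.

*Diagrams with $y>m-q$.* Here $b\ge1$. If $c$ is small, their total is at most
$$K\sum_{y>m-q}\ \sum_{h\le(q+1)y}\ \sum_{\tau\ge0}\lambda^{m-q-y}B^{2h}N^{C(h+1)}2^{-\tau}\le K(BN)^{O(1)}/\lambda.$$

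*Diagrams with $y\le m-q$.* Each nontrivial component has at most $q+y\le m$ links. None contains all of $V$, for it would then contain all $\ell(\phi)\ge m+2$ links. By Lemma 6(ii), each has at most $t$ vertices in $V$. Hence $\tau\ge N-mt$, while $h\le(q+1)m$. Since $2^N\ge2^L\ge d^m$, their total is at most
$$(BN)^{O(1)}\lambda^m2^{-N}\le(BN)^{O(1)}/\lambda.$$

Averaging also over $G'$ gives $\mathbb EF(j)^2\le K(1+(BN)^{O(1)}/\lambda)$. For small $c$, this proves Proposition 5(a).

### 3.3 Computing the statistic

Color the observations independently and uniformly with $N$ colors, and the coordinates outside $j$ with $|E|$ colors. Call a labeling *colorful* if its observations have distinct colors and its coordinates have distinct colors. Every labeling is colorful with the same probability $\pi_0\ge e^{-N-|E|}=d^{-O(w)}$.

The part of $F(j)$ coming from colorful labelings can be computed exactly, one brick at a time. The state records the sets of colors used so far, and the coordinates on the at most $2M$ edges joining processed bricks to unprocessed ones. There are at most $2^{N+|E|}d^{2M}=d^{O(w)}$ states. A transition averages over the at most $w^{qw}$ possibilities for the next brick, and sums over the at most $n^wd^{qw}$ assignments to its vertices and edges. Distinct colors ensure injectivity. The total time is $n^{O(w)}$.

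Let $\hat T_j$ be the average of this quantity over $\lceil d/\pi_0\rceil$ independent colorings, divided by $\pi_0$. This multiplies each term of $F(j)$ by a weight independent of the data, with mean $1$ and second moment at most $1+1/d$. Products of two terms have nonnegative expectation. Hence
$$\mathbb E\hat T_j^2\le(1+1/d)\,\mathbb EF(j)^2,\qquad\mathbb E[\hat T_jT_j]=K,$$
and so $\mathbb E(\hat T_j-T_j)^2\le2Kd^{-1/3}$.

For the $O(d^{m-1})$ tuples with a repeated entry, set $\hat T_j=0$. Each has $\operatorname{Var}T_j=O(K)$. The mean of $T_j$ is $O(K)$, and vanishes except on the $O(d^{m/2})$ tuples in which all multiplicities are even. The tuples with a repeated entry thus contribute $O(Kd^{m-1}+K^2d^{m/2})=O(Kd^{m-1})$ to the squared error. This proves Proposition 5(b). ∎

## 4. Proofs of Theorem 1 and Corollary 2

Take $t=10$. If $\Delta^2>\sqrt d$, replace $Y_i$ by $aY_i+\sqrt{1-a^2}\,\epsilon_i'$, with $a=d^{1/4}/\Delta$ and fresh standard Gaussian noise. So we may assume $1\le\Delta^2\le\sqrt d$.

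Say that a unit vector *covers* $u_k$ if it is within $1/10$ of $u_k$ or $-u_k$.

### 4.1 A list covering all centers

**Lemma 8.** Assume (1), and let $T^\circ=\sum_ku_k^{\otimes m}$. Given any tensor $\tilde T$, one can compute in time $d^{O(1)}$ a list of unit vectors which, with probability $1-d^{-\omega(1)}$, covers all but $O(\|\tilde T-T^\circ\|_F^2)$ of the $u_k$.

*Proof.* Write $T^\circ=\sum_ka_k\otimes a_k\otimes b_k$, with $a_k=u_k^{\otimes(q+1)}$ and $b_k=u_k^{\otimes(m-2q-2)}$. By (2), its flattenings along the first and second factors have operator norm $1+o(1)$.

Truncate at $2$ the singular values of the first flattening of $\tilde T$, and then those of the second. Call the result $\bar T$. Each truncation is a Euclidean projection onto a convex set containing $T^\circ$. So $H=\bar T-T^\circ$ satisfies $\|H\|_F\le\|\tilde T-T^\circ\|_F$. The second truncation applies a contraction to the second factor, so both flattenings of $\bar T$ have norm at most $2$.

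Write $\bar T(z)$ for the matrix obtained by contracting the third factor with $z$. Draw a standard Gaussian $z$ and take the top left singular vector of $\bar T(z)$. Reshape it as a $d\times d^q$ matrix, and add the top left singular vector of this matrix to the list.

Let $\eta$ be a small constant. By (2), $\sum_k\|H(b_k)\|_F^2\le2\|H\|_F^2$. So all but $2\|H\|_F^2/\eta^2$ indices satisfy $\|H(b_k)\|_F\le\eta$. Fix such a $k$, and write $z=\xi b_k/\|b_k\|+z^\perp$ with $z^\perp\perp b_k$.

By (F3), $\|\bar T(z^\perp)\|\le C\sqrt{\log d}$ with probability at least $1/2$. Independently, $\xi\ge C\sqrt{\log d}/\eta$ with probability at least $d^{-C'}$. By (2), $\|T^\circ(b_k)-a_ka_k^\top\|=o(1)$. So on these two events,
$$\|\bar T(z)/\xi-a_ka_k^\top\|\le3\eta.$$
Two applications of the perturbation bound for singular vectors show that the output is within $O(\eta)\le1/10$ of $\pm u_k$. Repeating $d^{C'+1}$ times proves the lemma. ∎

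Let $R=4q+8$. Choose $R$ disjoint sets of $d'=\lfloor d/R\rfloor$ coordinates, and pair them with $R$ disjoint sets of $\lfloor n/(2R)\rfloor$ observations. This gives $R$ independent instances of the model, with the same $K$ and $\rho$. Each satisfies $(\star)$ with $O(A)$ in place of $A$.

After decreasing $c$, apply Proposition 5(b) and Lemma 8 to each instance. The expected fraction of uncovered indices in an instance is $O(d^{-1/4})$. By symmetry, each fixed $k$ is uncovered with probability $O(d^{-1/4})$. So the probability that some $k$ is uncovered in all instances is at most $K\cdot O(d^{-R/4})\le1/d$.

Pad all listed vectors with zeros and put $\beta=\sqrt{d'/d}$. Using (1) in each instance, we obtain $d^{O(1)}$ unit vectors such that, for every $k$, one of them, say $v$, satisfies
$$|\langle v,u_k\rangle|\ge0.8\beta,\qquad\max_{l\ne k}|\langle v,u_l\rangle|\le0.2\beta.\tag{8}$$

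### 4.2 Refining the list

Condition on the list and on centers satisfying (1). At least $n/2$ observations are unused. Let $s\ge8(q+1)$ be a large even constant. For a unit vector $v$, put $c_l=\langle u_l,v\rangle$ and $\Phi(v)=\sum_lc_l^su_l$.

Any set of at most $1/\mu$ of the $u_l$ has a Gram matrix of norm at most $2$, so the corresponding $c_l^2$ sum to at most $2$. As $\lfloor1/\mu\rfloor d^{-1/4}>2$, fewer than $1/\mu$ indices have $|c_l|\ge d^{-1/8}$. Therefore, for every $\Lambda\subseteq[K]$,
$$\sum_{l\in\Lambda}|c_l|^s\le2\max_{l\in\Lambda}|c_l|^{s-2}+1/d.\tag{9}$$

Let $\mathrm{He}_s$ be the Hermite polynomial. For a fresh observation $Y$, Gaussian integration by parts shows that
$$\Psi=K\Delta^{-s-1}\big[\mathrm{He}_s(\langle v,Y\rangle)\,Y-s\,\mathrm{He}_{s-1}(\langle v,Y\rangle)\,v\big]$$
has mean $\Phi(v)$. By Cauchy–Schwarz and (9),
$$\frac{\mathbb E\|\Psi\|^2}n\le\frac{CK^2d}{n\Delta^{2s+2}}\Big(1+\frac{\Delta^{2s}}K\sum_lc_l^{2s}\Big)\le\frac{CK^2d}{n\Delta^{2q}}+\frac{C'Kd}{n\Delta^2}=O\Big(\frac A{\sqrt d}\Big).$$
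The last step uses $(\star)$, $q\ge3$ and $K\ge d$.

We run $O(\log d)$ rounds, each with $\Omega(n/\log d)$ fresh observations. In each round, estimate $\Phi(v)$ by the coordinatewise median of $\lceil\log^2d\rceil$ empirical means of $\Psi$. By Chebyshev's and Hoeffding's inequalities, with probability $1-d^{-\omega(1)}$, all the estimates satisfy $\|\hat\Phi(v)-\Phi(v)\|\le d^{-1/5}$. With (9), this gives, for every $k$,
$$\|\hat\Phi(v)-c_k^su_k\|\le4\max_{l\ne k}|c_l|^{s-2}+2d^{-1/5},\qquad\|\hat\Phi(v)\|\le4\max_l|c_l|^{s-2}+2d^{-1/5}.\tag{10}$$
Hence the update $v^+=\hat\Phi(v)/\|\hat\Phi(v)\|$ obeys
$$\|v^+-u_k\|\le c_k^{-s}\Big(9\max_{l\ne k}|c_l|^{s-2}+5d^{-1/5}\Big).\tag{11}$$

The algorithm has three more steps.

1. Update every vector once. By (11), a vector satisfying (8) moves to within $450R\,4^{-s}+o(1)\le1/(10s)$ of $u_k$, if $s$ is large.
2. Discard the vectors with $\|\hat\Phi(v)\|<1/2$. The vectors just described survive, by the first bound in (10). By the second bound, every survivor has $\max_l|c_l|\ge9^{-1/(s-2)}$. For large $s$, it therefore covers some $u_l$.
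3. Update the survivors $\lceil\log_2d\rceil$ times. If $v$ is at distance $\delta\le1/10$ from $\pm u_k$, then $|c_k|\ge0.8$ and $|c_l|\le2\delta+\mu$ for $l\ne k$. So (11) gives $\|v^+-u_k\|\le\delta/2+O(d^{-1/5})$.

Every remaining vector is now within $d^{-1/6}$ of some $u_k$, and every $k$ is represented. Output a maximal $1/2$-separated subset. This proves Theorem 1. ∎

### 4.3 Clustering

Take $q=\lceil p\rceil$. Each half of the sample satisfies $(\star)$ with a constant $A=A(p,\varepsilon)$. Apply Theorem 1 to both halves, and match the two outputs by proximity. Assign $Y_i$ to $\arg\max_l\langle Y_i,\hat u_l\rangle$, using the estimates from the other half.

Condition on the centers and on these estimates. The score of $l$ is Gaussian, with variance $1$ and mean $\Delta(\mathbf 1\{l=k^*(i)\}+o(1))$. The difference of two scores has variance $2+o(1)$. So the error probability is at most $Ke^{-(1-o(1))\Delta^2/4}$. A union bound over $i$ gives exact recovery.

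Comparing all scores with $(1-\eta)\Delta$ instead bounds the error probability by
$$e^{-(\eta-o(1))^2\Delta^2/2}+Ke^{-(1-\eta-o(1))^2\Delta^2/2}.$$
For small $\eta$, this is $o(1)$ when $\Delta^2\ge(2+\varepsilon)\log K$. Markov's inequality gives $o(n)$ errors.

Finally, $I(k^*;Y\mid X)\le n\Delta^2/2$. By Fano's inequality, making $o(n)$ errors up to relabeling requires information $(1-o(1))n\log K-\log K!$. So $\Delta^2\ge(2-o(1))\log K$ is necessary. This proves Corollary 2. ∎

## 5. Proof of Theorem 3

Choose $t$ even and so large that $d^{\varepsilon(m/2-q)}\ge Kd$. Take disjoint sets $J_1,\dots,J_m$ of $d'=\lfloor d/m\rfloor$ coordinates, and put $\gamma=\rho d'$. Build $F$ from observations $3,\dots,n$, and set
$$P=\frac1{\rho^{m/2}d'^m}\sum_{j\in J_1\times\dots\times J_m}F(j)\,\zeta_j,\qquad\zeta_j=\prod_{a\le m/2}Y_{1,j_a}\prod_{a>m/2}Y_{2,j_a}.$$
Its degree is $O(\log K)$. Given $X$, the pair $(x,\zeta)$ is independent of $F$, and $\mathbb E[x\zeta_j\mid X]=K^{-2}\rho^{m/2}T_j$. So Proposition 5(a) gives $\mathbb E[xP]=1/K$.

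Put $u_{k,a}=X_{k,J_a}/\sqrt{d'}$. Then $\mathbb E[\zeta\zeta^\top\mid X]=\Sigma_1\otimes\Sigma_2$, where
$$\Sigma_1=\frac1K\sum_k\bigotimes_{a\le m/2}(I+\gamma u_{k,a}u_{k,a}^\top),$$
and $\Sigma_2$ is defined in the same way with $a>m/2$.

Let $\mathcal E$ be the event that (1) holds in each block $J_a$. On $\mathcal E$, expand the tensor product. A term with $s\le q$ rank-one factors has norm $O(\gamma^q)$. A term with $s>q$ such factors has norm $(1+o(1))\gamma^s/K$, by the argument for (2). Since $\gamma\to\infty$ and $\gamma^{m/2-q}/K\to\infty$, both $\Sigma_1$ and $\Sigma_2$ have norm at most $(1+o(1))\gamma^{m/2}/K$. Proposition 5(a) then gives
$$\mathbb E[P^2\mathbf 1_{\mathcal E}]\le(1+o(1))\frac{\gamma^mK^{-2}\cdot d'^mK}{\rho^md'^{2m}}=\frac{1+o(1)}K.$$

Given the labels, $P$ is a polynomial in Gaussian variables. Cauchy–Schwarz and (F2) yield
$$\mathbb E[P^2\mathbf 1_{\mathcal E^c}]\le3^{\deg P}\Pr[\mathcal E^c]^{1/2}\,\mathbb EP^2=o(\mathbb EP^2).$$
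Therefore $\mathbb E(P-x)^2=\mathbb EP^2-1/K=o(1/K)$. ∎

## 6. Arbitrary centers: proof of Theorem 4

Notation in this section is independent of Sections 3–5. Put
$$r=\lceil10\log n\rceil,\quad t=\Big\lceil\frac{\log(6K)}{\log\Gamma}\Big\rceil,\quad V=1+r(t+1)^2,\quad\Delta_0=C\Gamma\log^5n.$$
Note that $t=O(\log n)$ and $2^t\le12K$. We repeatedly use that a random variable exceeds $e$ times its $L^r$ norm with probability at most $e^{-r}$.

**Lemma 9.** Let $z=z_1\otimes\dots\otimes z_s$, with i.i.d. $z_a\sim\mathcal N(\mu,\sigma^2I)$. For every unit tensor $f$,
$$\|\langle f,z\rangle\|_{L^r}^2\le(\|\mu\|^2+r\sigma^2)^s,\qquad\|\langle f,z-\mu^{\otimes s}\rangle\|_{L^r}^2\le(\|\mu\|^2+r\sigma^2)^s-\|\mu\|^{2s}.$$
For an orthogonal projection $Q$ of rank at most $D$, the same bounds, multiplied by $D$, hold for $\|Qz\|$ and $\|Q(z-\mu^{\otimes s})\|$.

*Proof.* Expand over the set $S$ of factors that contribute noise. The terms are orthogonal. The term of $S$ lies in chaos $|S|$ and has second moment at most $\sigma^{2|S|}\|\mu\|^{2(s-|S|)}$. Apply (F2). For $Q$, take an orthonormal basis of its range and use the triangle inequality in $L^{r/2}$. ∎

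### The recursion

For each $i$, draw standard Gaussian vectors $g_{i1},\dots,g_{iV}$ with average $\bar g_i$. The *views* $Y_i+\sqrt V(g_{ia}-\bar g_i)$ are jointly Gaussian and uncorrelated. So they are independent, with law $\mathcal N(\theta_{k^*(i)},VI)$. Each step below uses fresh views and is analyzed conditionally on the previous steps.

We maintain estimates with
$$\|\hat\theta_i-\theta_{k^*(i)}\|\le R\qquad\text{for all }i.$$
The first views give this with $R=\sqrt V(\sqrt d+\sqrt{2r})$. While $R\ge\Delta_0/5$, we run a round that halves $R$ and uses $(t+1)^2$ views of each observation. Since $d\le n$, at most $r$ rounds are needed. At the end, $i$ and $j$ are in the same group exactly when $\|\hat\theta_i-\hat\theta_j\|\le2R$.

We describe a round for one index $i$. All indices are treated in parallel, with the same views. Let
$$\mathcal I=\{j:\|\hat\theta_j-\hat\theta_i\|\le4R\},\qquad\mathcal I_0=\{j:\|\hat\theta_j-\hat\theta_i\|\le2R\}.$$
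The group of $i$ lies in $\mathcal I_0$. Every group meeting $\mathcal I_0$ lies entirely in $\mathcal I$.

For $j\in\mathcal I$, subtract $\hat\theta_i$ from its views and divide by $5R$. The rescaled views have law $\mathcal N(\mu_{k^*(j)},\sigma^2I)$, with $\|\mu_{k^*(j)}\|\le1$ and $\sigma=\sqrt V/(5R)\le\sqrt V/\Delta_0$.

Put $\omega=\sigma\sqrt{2rt}$. Then $tr\omega=O(\log^{9/2}n)/\Delta_0$. So for any prescribed small constant $c_1>0$, taking $C$ large gives
$$tr\omega\le c_1/\Gamma.\tag{12}$$

### Step 1: subspaces

We construct subspaces $W_s\subseteq W_{s-1}\otimes\mathbb R^d$ for $s\le t$, of dimension at most $K$, starting from $W_0=\mathbb R$. Let $\Pi_s$ be the orthogonal projection onto $W_s$.

For $j\in\mathcal I$, let $v_j$ be the image under $\Pi_{s-1}\otimes I$ of a tensor product of $s$ rescaled views of $j$. Let $v_j'$ be an independent copy. Let $W_s$ be spanned by the top $K$ left singular vectors of $\hat\Sigma=\sum_{j\in\mathcal I}v_jv_j'^\top$, or by all of them if there are fewer. The mean of $\hat\Sigma$ is
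$$\Sigma=\sum_kn_kb_kb_k^\top,\qquad b_k=(\Pi_{s-1}\otimes I)\mu_k^{\otimes s},$$
where $n_k$ counts the members of group $k$ in $\mathcal I$. These matrices act on a space of dimension at most $D=Kd\le n$.

Write $v_j=b+z$ and $v_j'=b+z'$, with $b=b_{k^*(j)}$. Since $(1+r\sigma^2)^s-1\le\omega^2$, Lemma 9 gives $\|\mathbb Ezz^\top\|\le\omega^2$ and $(\mathbb E\|z\|^r)^{1/r}\le\omega\sqrt D$. The centered summand $S_j=bz'^\top+zb^\top+zz'^\top$ therefore satisfies
$$\|\mathbb ES_jS_j^\top\|,\ \|\mathbb ES_j^\top S_j\|\le3\omega^2D,\qquad(\mathbb E\|S_j\|^r)^{1/r}\le3\omega D.$$
By (F4) and $D\le n$, with probability at least $1-e^{-r}$,
$$\|\hat\Sigma-\Sigma\|\le\xi:=C'r\omega\sqrt{nKd}.$$

As $\Sigma$ has rank at most $K$, it follows that $\|(I-\Pi_s)\Sigma\|\le2\xi$. Hence $n_k\|(I-\Pi_s)b_k\|^2\le2\xi$. By Pythagoras,
$$\|(I-\Pi_s)\mu_k^{\otimes s}\|^2\le\|(I-\Pi_{s-1})\mu_k^{\otimes(s-1)}\|^2+\|(I-\Pi_s)b_k\|^2.$$
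A group $k$ meeting $\mathcal I_0$ has $n_k\ge n/(2K)$. So for such a group and all $s\le t$,
$$\|(I-\Pi_s)\mu_k^{\otimes s}\|^2\le4C'tr\omega\sqrt{K^3d/n}\le4C'c_1K^{-C/(2\log\Gamma)}\le10^{-10t}.\tag{13}$$
The second inequality uses (12) and the assumption on $n$. The third holds for small $c_1$ and large $C$, because $10^{-10t}\ge10^{-10}K^{-96/\log\Gamma}$.

### Step 2: testing pairs

For $j\in\mathcal I_0\setminus\{i\}$, take $t$ independent differences of rescaled views of $i$ and $j$. They are vectors $z_a\sim\mathcal N(\nu,2\sigma^2I)$, where $\nu=\mu-\mu'$, $\mu=\mu_{k^*(i)}$ and $\mu'=\mu_{k^*(j)}$. Put $z=z_1\otimes\dots\otimes z_t$.

For $S\subseteq[t]$, let $Q_S$ act as $\Pi_{|S|}$ on the factors in $S$ and as $\Pi_{t-|S|}$ on the others. It has rank at most $K^2$. Accept $j$ if
$$\mathcal T:=\sum_{S\subseteq[t]}\|Q_Sz\|<\tfrac12\,800^{-t}.$$

*If $j$ is in the group of $i$*, then $\nu=0$. Lemma 9 gives $\|\mathcal T\|_{L^r}\le K(2\omega)^t$. By (12), we may assume $1600\,\omega\le1/\Gamma$. So, except with probability $e^{-r}$,
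$$\mathcal T\le eK\Gamma^{-t}800^{-t}\le(e/6)\,800^{-t},$$
and $j$ is accepted.

*If the two centers are at distance at least $R/4$*, then $1/20\le\|\nu\|\le2$. Let $e_S$ be the tensor with $\mu$ in the positions of $S$ and $-\mu'$ elsewhere. Then $\nu^{\otimes t}=\sum_Se_S$ and $\|e_S\|\le1$. By (13), the tensor $f=\sum_SQ_Se_S$ satisfies $\|f-\nu^{\otimes t}\|\le2^{t+1}10^{-5t}$. Moreover,
$$\mathcal T\ge\langle f,z\rangle=\prod_{a\le t}\langle\nu,z_a\rangle+\langle f-\nu^{\otimes t},z\rangle.$$
Each factor $\langle\nu,z_a\rangle$ is at least $\|\nu\|^2/2\ge1/800$, except with probability $e^{-1/(6400\sigma^2)}\le e^{-r}$. By Lemma 9, except with probability $e^{-r}$, the last term has absolute value at most
$$e\,3^t\,2^{t+1}10^{-5t}<\tfrac12\,800^{-t}.$$
So $j$ is rejected.

### Step 3: averaging

Let $\mathcal A$ consist of $i$ and the accepted indices. It contains the whole group of $i$, so $|\mathcal A|\ge n/(2K)\ge d/2$. The center of each of its members is within $R/4$ of $\theta_{k^*(i)}$.

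Let the new $\hat\theta_i$ be the average, over $\mathcal A$, of one fresh view in the original scale. Except with probability $e^{-r}$, its noise has norm at most
$$\sqrt{V/|\mathcal A|}\,(\sqrt d+\sqrt{2r})\le3\sqrt{Vr}=15R\sigma\sqrt r\le R/4.$$
The new error is thus at most $R/2$. The round used $\sum_{s\le t}2s+t+1=(t+1)^2$ views of each observation.

Over all rounds and indices there are $O(rtn^2)$ exceptional events, each of probability at most $e^{-r}\le n^{-10}$. So the algorithm succeeds with probability $1-O(1/n)$.

Finally, no large tensor is ever formed. Store an orthonormal basis of $W_s$ by its coordinates in $W_{s-1}\otimes\mathbb R^d$, a matrix of size at most $K\times Kd$. Applying $\Pi_s$ to a rank-one tensor then takes $s$ matrix–vector products. Each $\|Q_Sz\|$ is the product of the norms of two such projections, and there are at most $12K$ sets $S$. The running time is polynomial, with an absolute exponent. ∎

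## References

* [AYZ] N. Alon, R. Yuster, U. Zwick. Color-coding. *J. ACM* 42 (1995).
* [B80] B. Bollobás. A probabilistic proof of an asymptotic formula for the number of labelled regular graphs. *European J. Combin.* 1 (1980).
* [B88] B. Bollobás. The isoperimetric number of random regular graphs. *European J. Combin.* 9 (1988).
* [CGT] R. Chen, A. Gittens, J. Tropp. The masked sample covariance estimator: an analysis via matrix concentration inequalities. arXiv:1109.1637.
* [CV] A. Carpentier, N. Verzelen. The low-degree sample complexity of clustering Gaussian mixtures with more groups than dimensions. arXiv:2611.25163.
* [DD] T. N. Do, H. Q. Dao. Optimal recovery from moments and polynomial-time density estimation for Gaussian location mixtures. arXiv:2611.36890.
* [DK] I. Diakonikolas, D. Kane. Implicit high-order moment tensor estimation and learning latent variable models. arXiv:2411.15669.
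* [HS] S. Hopkins, D. Steurer. Efficient Bayesian estimation from few samples: community detection and related problems. FOCS 2017.
* [J] S. Janson. *Gaussian Hilbert Spaces*. Cambridge University Press, 1997.
* [Li] Z. Li. A smooth computational transition in tensor PCA. arXiv:2509.09904.
* [LL] A. Liu, J. Li. Clustering mixtures with almost optimal separation in polynomial time. STOC 2022; arXiv:2112.00706.
* [MSS] T. Ma, J. Shi, D. Steurer. Polynomial-time tensor decompositions with sum-of-squares. FOCS 2016; arXiv:1610.01980.
* [SS] T. Schramm, D. Steurer. Fast and robust tensor decomposition with applications to dictionary learning. COLT 2017.
* [T] J. Tropp. User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* 12 (2012).
* [TD] Tensor decomposition beyond the spectral threshold. arXiv:2612.07768.
* [W] A. Wein. Average-case complexity of tensor decomposition for low-degree polynomials. STOC 2023.
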